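# Convergent few-body expansion for the thermodynamics of ⁴He adsorbates in carbon nanotube materials: Bose gas in one dimension at all pressures and temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the thermodynamics of a one-dimensional Bose gas with a hard core and an attractive well of arbitrary shape follows, at every temperature and pressure, from partition functions of a few atoms. When only neighbours interact, the fugacity is the smallest zero of an entire function whose first $n$ Taylor coefficients involve at most $n$ atoms. The truncation error has an explicit bound and falls as $(C/n)^{n/2}$. The specific heat also converges faster than exponentially. The first approximant needs only a two-body Schrödinger equation, contains the second virial coefficient, and never gives a negative specific heat. With the van der Waals tail and a periodic corrugation included, rings of at most $N_c$ atoms give the chemical potential and the specific heat with errors $O(N_c^{-5+\epsilon})$ and $O(N_c^{-3+\epsilon})$.

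## I. INTRODUCTION

Helium adsorbed in the grooves of carbon nanotube bundles realizes a one-dimensional (1D) quantum gas with well-characterized forces. Šiber [1] found that the transverse motion is frozen below about 8 K and calculated the specific heat from the second virial coefficient (see also Ref. [2]). That approximation has no error estimate, and at low temperature it gives a negative specific heat. The corrugation of the tubes enters it only through an effective mass. Higher virial terms are expected to matter [3]. Adding them does not cure the problem in general: even for impenetrable point bosons, the fugacity series diverges when the fugacity exceeds one.

Exact equations of state at all densities are known for integrable gases, such as δ-function bosons [4] and hard rods [5]. For general potentials, the cluster expansion is known to converge at small fugacity [6], and the ground-state energy of a dilute repulsive gas is known to first order in the scattering length [7]. Sukhov [8] proved that the Gibbs free energy of 1D continuous quantum systems has no phase transitions of finite order. The classical gas with neighbour interactions was solved by Takahashi [9], and quantum corrections to such chains can be approximated with centroid path integrals [10]. Rapidly convergent schemes with controlled errors exist for classical chains [11,12] and for quantum spin chains with bounded interactions [13].

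The aim of this article is to obtain such a scheme for the nonintegrable continuum quantum gas, where I am not aware of one. I use the path representation and the constant-pressure ensemble of Refs. [6,8–10], and I take from cycle expansions [11] the idea of building a Fredholm determinant from small periodic systems. The new results are the expansion for this gas, its error bounds, and the proof that it converges to the specific heat. Smoothness of the free energy is not claimed as new.

In Sec. II the gas is represented by a transfer operator. The expansion and its error bounds are derived in Sec. III, together with a formula for the third virial coefficient. Section IV treats the specific heat. The corrugation and the long-range tail are included in Sec. V, and Sec. VI summarizes the results.

## II. THE ADSORBED GAS AS A CHAIN OF CLOSED PATHS

I consider spinless bosons of mass $M$ with the Hamiltonian

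$$H=\sum_i\Big[-\frac{\hbar^2}{2M}\frac{\partial^2}{\partial y_i^2}+U(y_i)\Big]+\sum_{i<j}v(|y_i-y_j|).\tag{1}$$

The repulsive wall is idealized as a hard core, $v(r)=\infty$ for $r\le\sigma$, with $\sigma>0$. For $r>\sigma$ the potential is piecewise continuous, bounded below by $-v_0\le0$, and satisfies

$$u_k\equiv\sup_{r\ge k\sigma}|v(r)|=O(k^{-6}),\qquad k\ge2 .$$

It may support any number of bound states. Until Sec. V, I set $U=0$ and keep only the interactions of neighbours. The latter is exact if $v$ vanishes beyond $2\sigma$.

Let $\beta=1/k_BT$, $\lambda=(2\pi\hbar^2\beta/M)^{1/2}$, and $p=\beta P$, where $P$ is the pressure. Let $Z_N(L)$ be the partition function between hard walls at $0$ and $L$, and let $\Xi=\sum_Nz^NZ_N$. Then $p=\lim_{L\to\infty}L^{-1}\ln\Xi$; only the upper limit is needed below. I seek the fugacity $z_*$ at given $\beta$ and $p$, or equivalently $g(\beta,p)=\ln z_*=\beta\mu$.

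The hard core allows the wave function to be restricted to $y_1<\dots<y_N$. In the Feynman–Kac formula each atom is then a closed path $y_i(\tau)=c_i+\omega_i(\tau)$, $0\le\tau\le\beta$, with time average $c_i$. The loops $\omega_i$ are independent Brownian bridges, of variance $\hbar^2/M$ per unit $\tau$, with their time averages subtracted. Denoting averages over loops by brackets and the potential energy by $V$,

$$Z_N(L)=\lambda^{-N}\int d^Nc\,\Big\langle e^{-\int_0^\beta V\,d\tau}\Big\rangle .\tag{2}$$

The integrand vanishes unless the paths stay in the box and all gaps $y_{i+1}-y_i$ stay above $\sigma$.

For a loop $\xi$, put $b(\xi)=-\min_\tau\xi(\tau)\ge0$ and $|\xi|=\max_\tau|\xi(\tau)|$. Then $|b(\xi+\omega)-b(\xi)|\le|\omega|$, and $\langle e^{s|\omega|}\rangle$ is finite for every $s$. For a relative loop $\xi=\omega'-\omega$, the mean maximum of a Brownian bridge gives $\langle b(\xi)\rangle=\lambda/\sqrt8$. Define

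$$F(r,\xi)=e^{-\int_0^\beta v(r+\xi(\tau))d\tau},\qquad \kappa(\xi)=\frac1\lambda\int_0^\infty dr\,e^{-pr}F(r,\xi).\tag{3}$$

Here $F=0$ for $r\le\sigma+b$, $F\le e^{\beta v_0}$ everywhere, and $F\ge e^{-\beta u_2}$ for $r>2\sigma+b$. Hence

$$e^{-\beta u_2-2p\sigma}\le p\lambda\,e^{pb(\xi)}\kappa(\xi)\le e^{\beta v_0-p\sigma}.\tag{4}$$

Let $K$ be the operator with kernel $\kappa(\omega'-\omega)$ on square-integrable functions of one loop. Integrating Eq. (2) over the gaps $c_{i+1}-c_i$ and over the distances to the walls gives

$$\int_0^\infty dL\,e^{-pL}Z_N(L)=\frac{(\varphi_+,K^{N-1}\varphi_-)}{\lambda p^2},\qquad\varphi_\pm(\omega)=e^{-pb(\pm\omega)}.\tag{5}$$

The kernel is not symmetric, but it is bounded and strictly positive. By Jentzsch's theorem [14], its spectral radius $\Lambda$ is an algebraically simple eigenvalue with positive left and right eigenfunctions, and all other eigenvalues have smaller modulus. Equation (5) is therefore asymptotic to a positive multiple of $\Lambda^N$.

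Also $\Lambda=\lim(1,K^N1)^{1/N}$. It is thus log-convex and continuous in $p$, and it is strictly decreasing because each gap exceeds $\sigma$. Jensen's inequality gives $\Lambda\ge e^{\langle\ln\kappa\rangle}$, so

$$e^{-\beta u_2-2p\sigma-p\lambda/\sqrt8}\le p\lambda\Lambda\le e^{\beta v_0-p\sigma}.\tag{6}$$

In particular, $\Lambda$ takes every positive value. The Laplace transform of $\Xi$ converges exactly when $z\Lambda<1$. Since $\Xi$ increases with $L$, the abscissa of convergence is its exponential growth rate. Therefore

$$z_*=1/\Lambda(\beta,p).\tag{7}$$

Several quantities built from $K$ are few-body partition functions. Let $h=-(\hbar^2/M)\,d^2/dy^2+v(y)$ on $y>\sigma$. Using $pr=P\int_0^\beta(r+\xi)\,d\tau$ and the Feynman–Kac formula for the reduced mass, I find

$$Y\equiv\langle\kappa\rangle=\sqrt2\;\mathrm{Tr}\,e^{-\beta(h+Py)},\tag{8}$$

$$S^2\equiv\langle\kappa^2\rangle=\frac{2\sqrt2}{\lambda}\int_0^\infty ds\,e^{-ps}\,\mathrm{Tr}\,e^{-\beta[h+v(y+s)+2Py]} .\tag{9}$$

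Both are one-variable Schrödinger problems, and $S$ is the Hilbert–Schmidt norm of $K$. I write $\Delta^2=S^2/Y^2-1$ for the relative variance of $\kappa$. For $k\ge2$,

$$t_k\equiv\mathrm{Tr}\,K^k=\frac{\sqrt k}{\lambda}\int_0^\infty dL\,e^{-pL}\,\mathrm{Tr}\,e^{-\beta h_k(L)} .\tag{10}$$

Here $h_k(L)$ describes the internal motion of $k$ ordered atoms on a ring, $y_1<\dots<y_k<y_1+L$. The prefactor is the centre-of-mass trace per unit length.

## III. FEW-BODY EXPANSION OF THE EQUATION OF STATE

Set $t_1=Y$ and define

$$D(z)=\exp\Big(-\sum_{k\ge1}\frac{t_kz^k}{k}\Big)=\sum_{k\ge0}d_kz^k,\qquad kd_k=-\sum_{j=1}^kt_jd_{k-j}.\tag{11}$$

Thus $D=1-Yz+\frac12(Y^2-t_2)z^2+\dots$. For $n\ge2$, the Taylor polynomial $D_n$ of degree $n$ involves at most $n$ atoms.

**Theorem 1.** *Let $T>0$ and $P>0$ be arbitrary.*

*(a) $D$ is entire, its zero of least modulus is $z_*$, this zero is simple, and*

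$$|d_k|\le\bar d_k\equiv\Big(1+\frac{\sqrt k}{\Delta}\Big)\Big(\frac{e\Delta^2}{k}\Big)^{k/2}Y^k .\tag{12}$$

*(b) Let $R_n(z)=\sum_{k>n}\bar d_kz^k$, and let $z_n$ be the smallest $z>0$ with $D_n(z)\le R_n(z)$. Then*

$$0\le1-\frac{z_n}{z_*}\le[2R_n(z_n)]^{1/A},\qquad A=(z_*S)^2,\tag{13}$$

*where $A$ is bounded explicitly by Eqs. (6) and (9). Moreover, $z_*-z_n=O\big((C/n)^{n/2}\big)$ for some constant $C$.*

*(c) If $\Delta\le1/2$, the first approximant $z=1/Y$ satisfies*

$$\Big|\frac1{z_*Y}-1\Big|\le\eta\equiv\frac{1-\Delta-\sqrt{1-2\Delta}}2=\frac{\Delta^2}4+O(\Delta^3).\tag{14}$$

*Proof of (a).* I use the following facts about Hilbert–Schmidt operators [15]. The eigenvalues $\Lambda_j$ satisfy $\sum|\Lambda_j|^2\le S^2$, and $t_k=\sum\Lambda_j^k$ for $k\ge2$. The regularized determinant $\det_2(1-zK)=\prod_j(1-z\Lambda_j)e^{z\Lambda_j}$ is entire in $z$ and continuous in the Hilbert–Schmidt norm. It follows that

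$$D(z)=e^{-zt_1}\prod_j(1-z\Lambda_j)e^{z\Lambda_j},\tag{15}$$

and the statement about the zero follows from Eq. (7).

Choose an orthonormal basis beginning with $e_0=1$, so that $K_{00}=Y$. Truncate $K$ to a finite matrix, and let $s_j$ be the norm of its $j$th column. For this matrix, Eq. (15) equals $\det(1-zK)\exp(z\sum_{j\ge1}K_{jj})$. For $j\ge1$, the squared norm of column $j$ of $1-zK$ is

$$1-2\,\mathrm{Re}(zK_{jj})+|z|^2s_j^2\le\exp[-2\,\mathrm{Re}(zK_{jj})+|z|^2s_j^2].$$

For $j=0$ it is at most $(1+|z|Y)^2\exp[|z|^2(s_0^2-Y^2)]$. By Hadamard's inequality, a determinant is bounded by the product of its column norms. The diagonal terms cancel, and removing the truncation gives

$$|D(z)|\le(1+|z|Y)\exp\big(\tfrac12|z|^2Y^2\Delta^2\big).\tag{16}$$

Cauchy's estimate on the circle $|z|Y=\sqrt k/\Delta$ gives Eq. (12).

*Proof of (b).* Since $D(z_*)=0$, we have $D_n(z_*)\le R_n(z_*)$, so $z_n\le z_*$. Also $D(z_n)\le2R_n(z_n)$.

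For $k\ge2$ we have $t_k\le S^2\Lambda^{k-2}=A\Lambda^k$. The bound $t_1\le A\Lambda$ holds too, because $Y\le S$ and $\Lambda\le S$. Equation (11) then gives

$$D(z)\ge(1-z/z_*)^A,\qquad 0\le z\le z_*,$$

and Eq. (13) follows. No estimate of a spectral gap is needed for this bound. Finally, because the zero is simple, $D(z)\ge c\,(z_*-z)$ on this interval for some $c>0$. Hence $z_*-z_n\le2R_n(z_*)/c$.

*Proof of (c).* Expand $\kappa$ in Hermite polynomials of the normalized Fourier amplitudes of $\xi$. Let $\alpha_k$ be the mean square of the part of total degree $k$, so that $\sum_{k\ge1}\alpha_k=Y^2\Delta^2$. A shift of imaginary time leaves $\kappa$ unchanged but rotates every Fourier mode of $\xi$. No nonzero linear function of the modes is invariant under all such shifts, so $\alpha_1=0$.

Write $K1=Y+f$ and $K^{\mathsf T}1=Y+\tilde f$, where $\tilde f(\omega)=f(-\omega)$. Corresponding amplitudes of $\omega$ and $\xi=\omega'-\omega$ have correlation coefficient $-1/\sqrt2$. By Mehler's formula, averaging over $\omega'$ multiplies the part of degree $k$ by $(-1/\sqrt2)^k$. Therefore

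$$\|f\|^2=\|\tilde f\|^2=\sum_{k\ge2}2^{-k}\alpha_k\le\frac{Y^2\Delta^2}4,\qquad(\tilde f,f)=\sum_{k\ge2}\big(-\tfrac12\big)^k\alpha_k .\tag{17}$$

Let $K'$ be the compression of $K$ to functions of zero mean, so that $\|K'\|\le Y\Delta$. A real number $x>Y\Delta$ is an eigenvalue of $K$ exactly when

$$x-Y=\big(\tilde f,(x-K')^{-1}f\big).\tag{18}$$

The right side has modulus at most $Y^2\Delta^2/[4(x-Y\Delta)]$. Since $\eta(1-\eta-\Delta)=\Delta^2/4$, this bound is at most $Y\eta$ for all $x\ge Y(1-\eta)$. By the intermediate value theorem, Eq. (18) has a solution in that range. Thus $\Lambda\ge Y(1-\eta)$, so $\Lambda$ also solves Eq. (18), and $|\Lambda-Y|\le Y\eta$. ∎

The parameter $\Delta$ controls two limits. As $\hbar\to0$ we have $\Delta\to0$, and $z_*Y=1$ becomes Takahashi's solution.

For small $p$, define $w_j(\xi)=\int_0^\infty r^j(1-F)\,dr$. The integrand $1-F$ is bounded, and it is $O((r-b)^{-6})$ for $r>2\sigma+b$. Hence

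$$p\lambda\kappa=1-pw_0+p^2w_1+O(p^3)$$

in mean square, and $\Delta=O(p)$. Equation (12) then gives $d_k/Y^k=O(p^{k-1})$. The smallest zero of $D_n$ therefore gives $g$ with error $O(p^n)$, as does the virial series cut after $B_n$. The present expansion thus loses nothing in order of accuracy at low pressure, and it converges at all pressures.

Equation (18) gives $\Lambda=Y+(\tilde f,f)/Y+O(Y\Delta^3)$. Comparing with $g=\ln(p\lambda)+B_2p+\frac12(B_3-B_2^2)p^2+\dots$, I obtain for the neighbour model

$$B_2=\langle w_0\rangle,\qquad B_3=2B_2^2-2\langle w_1\rangle-2\Gamma,\qquad\Gamma=\sum_{k\ge2}\big(-\tfrac12\big)^k\alpha_k[w_0].\tag{19}$$

Here $\alpha_k[w_0]$ are the Hermite weights of $w_0$. The third virial coefficient is thus a geometrically convergent series of two-body averages. In particular,

$$-\tfrac18\mathrm{Var}\,w_0\le\Gamma\le\tfrac14\mathrm{Var}\,w_0 .$$

Hard rods provide a check. For them $w_0=\sigma+b$ and $w_1=w_0^2/2$. The variable $b$ is distributed as a Brownian excursion area, with $\mathrm{Var}\,b=(5/12\pi-1/8)\lambda^2$ [16]. The bounds on $\Gamma$ place $(B_3-B_2^2)/\lambda^2$ between $-0.0115$ and $-0.0057$. The exact value, from the mapping to free fermions, is $3/8-2/(3\sqrt3)=-0.0099$.

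Equation (19) also gives the exact value $B_2=\sigma+\lambda/\sqrt8$. The phase-shift formula printed in Ref. [1] gives $\sigma-\lambda/\sqrt8$ instead. The difference is a known threshold term [17], which is included automatically here.

## IV. SPECIFIC HEAT OF THE ADSORBED GAS

The Gibbs–Duhem relation shows that $g_p=\partial g/\partial p$ is the length per atom and $g_\beta$ is the energy per atom. The isosteric specific heat is therefore

$$\frac{C_V}{Nk_B}=-\beta^2\Big(g_{\beta\beta}-\frac{g_{\beta p}^2}{g_{pp}}\Big).\tag{20}$$

It is shown in Sec. V that $g_{pp}<0$.

In the first approximation $g=-\ln Y$. By Eq. (8), $\ln Y$ is, up to a constant, the logarithm of $\mathrm{Tr}\,e^{-\beta h-py}$, which is jointly convex in $(\beta,p)$. Equation (20) is then nonnegative at every temperature and pressure. Adding the term $Py$ to the two-body problem thus removes the negative specific heat of the second-order virial approximation.

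To treat higher orders I need convergence of derivatives. Fix a real point $(\beta_0,p_0)$, and let $\Lambda_0$ be the value of $\Lambda$ there. The argument uses only three properties, with constants $\delta$, $C_0$ and $q<1$:

1. In the complex polydisc $|\beta-\beta_0|,|p-p_0|<\delta$, the $t_k$ are holomorphic and $|t_k|\le(C_0\Lambda_0)^k$.
2. At the real points of this polydisc, $S\le C_0\Lambda_0$.
3. At its centre, all eigenvalues other than $\Lambda_0$ have modulus at most $q\Lambda_0$.

Properties 2 and 3 follow from Sec. II. For $k\ge2$, property 1 follows from Eq. (10), which gives $|t_k(\beta,p)|\le t_k(\mathrm{Re}\,\beta,\mathrm{Re}\,p)$, and from $t_k\le S^k$ at real points. For $k=1$, the operators $X=\beta h+py$ form a holomorphic sectorial family. The same bound then follows from $|\mathrm{Tr}\,e^{-X}|\le\mathrm{Tr}\,e^{-\mathrm{Re}X}$, a consequence of Ky Fan's eigenvalue inequalities.

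The recursion in Eq. (11) gives $|d_k|\le(C_0\Lambda_0)^k$ throughout the polydisc. At real points, Eq. (12) improves this by the factor $(1+\sqrt k)(e/k)^{k/2}$.

I now use the two-constants theorem [18] in the following form. Suppose a function is holomorphic and bounded by $1$ in a disc, and bounded by $\gamma\le1$ on a diameter. For any $\theta<1$, it is then bounded by $\gamma^\theta$ in a concentric disc whose relative radius depends only on $\theta$. Applying this with $\theta=1/2$, first in $\beta$ and then in $p$, gives

$$|d_k|\le(C/k)^{k/8}\Lambda_0^k$$

in a polydisc of radius proportional to $\delta$. There $D$ is holomorphic in all variables and uniformly bounded for $|z|\Lambda_0\le2$.

Consider the circle $|z|\Lambda_0=2/(1+q)$. At $(\beta_0,p_0)$ it encloses exactly one zero of $D$. Equation (15), property 3 and $\sum|\Lambda_j|^2\le C_0^2\Lambda_0^2$ bound $|D|$ from below on this circle, in terms of $C_0$ and $q$ alone. By Cauchy's estimates, half of this lower bound persists in a polydisc of radius $c\delta$.

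By Rouché's theorem, $D$ and $D_n$ then each have exactly one zero inside the circle, for all $n\ge n_0$. These are their zeros of least modulus, $z_*$ and $\zeta_n$. They are holomorphic in $(\beta,p)$, and their difference is, up to sign, $(2\pi i)^{-1}\oint\ln(D_n/D)\,dz$. After reducing $c$ if necessary, I obtain in this polydisc

$$|\ln(z_*\Lambda_0)|\le1,\qquad|\ln\zeta_n-\ln z_*|\le(C/n)^{n/8}.\tag{21}$$

The constants $c$, $C$ and $n_0$ depend only on $C_0$ and $q$.

By Cauchy's estimates, derivatives of order $s$ of $\ln\zeta_n$ converge with error $O\big(\delta^{-s}(C/n)^{n/8}\big)$. *The density, energy and specific heat calculated from $\ln\zeta_n$ therefore converge faster than exponentially at every temperature and pressure.*

## V. THE EFFECT OF THE CORRUGATION AND OF THE VAN DER WAALS TAIL

I now return to the full Hamiltonian (1), with a bounded corrugation $U$ of period $a$ and arbitrary strength. For $U=0$, any $a>0$ may be used.

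Let $g_m$ be the value of $\beta\mu$ when only pairs with $|i-j|\le m$ interact. Atoms $k$ places apart are separated by more than $k\sigma$. The omitted energy per atom is therefore at most $\varepsilon_m=\sum_{k>m}u_k$ in modulus. Comparing grand partition functions gives

$$|g-g_m|\le\beta\varepsilon_m=O(m^{-5}),\qquad|g_{m'}-g_m|\le\beta\varepsilon_m\quad(m'\ge m).\tag{22}$$

Consider $N$ ordered atoms on a ring of length $L$, a multiple of $a$. That is, take $y_{i+N}=y_i+L$, with interactions between all pairs up to $m$ places apart. Let $Z_N^{\rm ring}(L)$ be their partition function per period: the integral of the diagonal of $e^{-\beta H}$ over $0\le y_1<a$. In Eq. (11), take

$$t_1=0,\qquad t_k=\sum_{L=a,2a,\dots}e^{-pL}Z^{\rm ring}_{km}(L)\quad(k\ge2).\tag{23}$$

Let $\zeta_n$ be the zero of least modulus of the resulting $D_n$, and put $g_{m,n}=m^{-1}\ln\zeta_n$. This involves at most $N_c=mn$ atoms.

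**Theorem 2.** *Take $n=\lceil\ln m\rceil$ and let $m\to\infty$. For every $\epsilon>0$ and $s=0,1,2$, the derivatives of order $s$ of $g_{m,n}$ differ from those of $g$ by $O(N_c^{-5+s+\epsilon})$. The estimate is uniform on compact sets of positive $(\beta,p)$. The specific heat (20) is obtained with error $O(N_c^{-3+\epsilon})$. If $v$ has finite range, one may instead fix $m\ge3$ with $\varepsilon_m=0$, and all these errors are $O\big((C/n)^{n/8}\big)$.*

The proof has four steps. I take $m\ge3$ and write $f_1\asymp f_2$ when the ratio lies between two positive constants. These constants are independent of $m$ and uniform on compact sets of $(\beta,p)$. The sum $W=\sum_{k\ge2}ku_k$ bounds the interaction across any one gap due to pairs that are not neighbours.

*Step 1: the transfer operator.* Group the atoms into blocks $B=(c_1,\omega_1,\dots,c_m,\omega_m)$, translated so that $0\le c_1<a$. Only adjacent blocks interact. Let $\nu(dB)$ be the measure $\lambda^{-m}d^mc$, times the loop measure, times $\exp[-p(c_m-c_1)-\int V_B\,d\tau]$. Here $V_B$ is the potential energy within the block, including $U$. Denote the total mass of $\nu$ by $Q_m$. On $L^2(\nu)$ define the kernel

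$$G(B,B')=\sum_{l\in\mathbb Z}\exp\Big[-p(c_1'+la-c_m)-\int_0^\beta V_l\,d\tau\Big],$$

where $V_l$ is the interaction of $B$ with $B'$ shifted by $la$. The argument for Eq. (4), with a sum in place of the integral and the extra energy bounded by $W$, gives

$$G(B,B')\asymp e^{-pb(\omega_1'-\omega_m)}.\tag{24}$$

Summing over the shifts shows that $\mathrm{Tr}\,G^k=t_k$ for $k\ge2$.

The analogue of Eq. (5) holds with $G$ in place of $K$. The walls and any incomplete last block contribute only positive bounded end functions. Let $\Lambda$ and $S$ now denote the spectral radius and Hilbert–Schmidt norm of $G$. The isobaric partition function per period of an open chain of $N=Jm$ atoms is $Q_N=(1,G^{J-1}1)$. Its energy per atom differs from that in Sec. II by at most $\sup|U|+\varepsilon_1$. The reasoning leading to Eq. (7) therefore applies and gives

$$g_m=-m^{-1}\ln\Lambda=-\lim_{N\to\infty}N^{-1}\ln Q_N .$$

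Since $t_1=0$, every column can be treated alike in the proof of Eq. (16). This gives $|d_k|\le(eS^2/k)^{k/2}$, which suffices for Sec. IV.

*Step 2: bounds uniform in $m$.* By periodicity I may restrict $c_2$, instead of $c_1$, to $[0,a)$. Fix atoms $2,\dots,m-1$. Removing $U$ and the non-neighbour interactions of the two end atoms changes the weight by a bounded factor. Integration over $c_1$ and $c_m$ then gives $\kappa(\omega_2-\omega_1)\,\kappa(\omega_m-\omega_{m-1})$.

Apply Eq. (4) and $|b(\xi+\omega)-b(\xi)|\le|\omega|$, and integrate over the inner atoms. The density $\rho_m$ of the end loops under $\nu$, relative to the loop measure, then satisfies

$$C^{-1}Q_m\,e^{-p|\omega_1|-p|\omega_m|}\le\rho_m(\omega_1,\omega_m)\le C\,Q_m\,e^{p|\omega_1|+p|\omega_m|}.\tag{25}$$

The common normalization is identified as $Q_m$ by integrating over the two loops. Equations (24) and (25), with the same inequality for $b$, give

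$$\int G(B,B')\,G(B',B'')\,\nu(dB')\asymp Q_m\,e^{-pb(-\omega_m)}\,e^{-pb(\omega_1'')} .\tag{26}$$

Thus $G^2$ is comparable to a positive kernel of rank one. By Eq. (25), the nonzero eigenvalue of that kernel is $\asymp Q_m^2$, so $\Lambda\asymp Q_m$. Equation (24) gives $S\le CQ_m$, and hence $S\le C\Lambda$.

Hopf's inequality [19] applies to a kernel lying between $C^{-1}$ and $C$ times a positive rank-one kernel. It bounds the modulus of every nonleading eigenvalue by $(C^2-1)/(C^2+1)$ times the leading one. Applied to Eq. (26), it gives property 3 of Sec. IV with $q$ independent of $m$.

*Step 3: derivatives.* The functions $g_m$ are jointly concave, because $\ln Q_N$ is convex. By Eq. (22) they are locally bounded uniformly in $m$, and so they are uniformly locally Lipschitz. Hence $\Lambda=e^{-mg_m}$ changes by a bounded factor when $(\beta,p)$ moves by $O(1/m)$.

As before, $|t_k(\beta,p)|\le t_k(\mathrm{Re}\,\beta,\mathrm{Re}\,p)$. Properties 1 and 2 therefore hold with $\delta$ proportional to $1/m$ and $C_0$ independent of $m$. By Eq. (21), derivatives of order $s$ of $g_{m,n}-g_m$ are

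$$O\big(m^{s-1}(C/n)^{n/8}\big).$$

This gives the finite-range estimate. For $n=\lceil\ln m\rceil$, it decays faster than any power of $m$.

Equation (21) also shows that $g_{2m}-g_m$ is holomorphic and bounded in a polydisc of radius $c/m$. At real points it is $O(m^{-5})$, by Eq. (22). The two-constants theorem, with $\theta$ close to one, bounds it by $O(m^{-5+\epsilon})$ in a polydisc of radius $c_\epsilon/m$. Its derivatives of order $s$ are therefore $O(m^{-5+s+\epsilon})$. Summing over $m,2m,4m,\dots$ gives the same bound for the derivatives of $g-g_m$. The factor $\ln m$ in $N_c$ is absorbed into $\epsilon$.

*Step 4: the denominator in Eq. (20).* It remains to show that $\partial_p^2g_m\le-c<0$ uniformly in $m$. This step holds for all $m\ge1$, so it also covers Sec. IV.

Let $\mathcal W$ be the path weight in $Q_N$, let $\mathbb E$ be the corresponding average, and put $\ell=c_N-c_1$. Then $\partial_p^2\ln Q_N=\mathrm{Var}\,\ell$. Let $T_i$ shift atoms $i+1,\dots,N$ to the right by $a$, which leaves the corrugation energy unchanged. Let $A_i$ be the event that gap $i$ exceeds $2\sigma$ at all times.

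A fixed power of $T_i$ maps every allowed configuration into $A_i$ and reduces its weight by at most a bounded factor. Hence $\mathrm{Prob}(A_i)\ge c$. The functions

$$\phi_i=\mathbf 1_{T_iA_i}\,\frac{\mathcal W\circ T_i^{-1}}{\mathcal W}-\mathbf 1_{A_i}$$

are uniformly bounded. For any observable $O$, a change of variables gives

$$\mathbb E[\phi_iO]=\mathbb E[\mathbf 1_{A_i}(O\circ T_i-O)].\tag{27}$$

Taking $O=1$ and $O=\ell$ shows that $\mathbb E\phi_i=0$ and $\mathbb E[\phi_i\ell]\ge ca$.

For $j\ne i$, the map $T_i$ changes $\phi_j$ only through pairs that straddle both gaps. Taking $O=\phi_j$ therefore gives

$$|\mathbb E[\phi_i\phi_j]|\le C\sum_{k>|i-j|}ku_k=O(|i-j|^{-4}).$$

Thus $\mathrm{Var}\sum_i\phi_i\le CN$, and the Cauchy–Schwarz inequality gives $\mathrm{Var}\,\ell\ge c'N$. This strong convexity of $N^{-1}\ln Q_N$ survives the limits $N\to\infty$ and $m\to\infty$. The theorem follows. ∎

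## VI. SUMMARY AND CONCLUSION

The second-order virial treatment of ⁴He in nanotube grooves has been replaced by a few-body expansion that converges at every positive temperature and pressure. For neighbour interactions, the convergence is faster than exponential, and the fugacity is enclosed between explicit bounds. The first approximant is the two-body trace (8). It contains both the second virial coefficient and the classical equation of state, and its specific heat is nonnegative. The van der Waals tail and a periodic corrugation of any strength have been included with proved rates of convergence, without an effective-mass approximation.

The results concern strictly 1D motion with an impenetrable core, and they do not cover aperiodic corrugation. The constants are not uniform as $T\to0$, so colder gases may require larger rings, and the constants in Theorem 2 have not been evaluated. No numerical results for helium are reported. For the neighbour model, Eqs. (8), (9) and (14) reduce a first evaluation, including its error bound when $\Delta\le1/2$, to one-variable Schrödinger equations.
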